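\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Property}
\newcommand{\eps}{\varepsilon}
\newcommand{\dmin}{d_{\min}}
\newcommand{\ecc}{\mathrm{ecc}}
\newcommand{\tO}{\tilde{O}}

\begin{document}
\title{Random Labels and the Min-Radius of a Directed Graph\\ in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{min-radius} of a directed graph is the least $R$ for which some vertex has, for every other vertex, a path of length at most $R$ either to it or from it. The best approximation factor known in near-linear time is $4$, due to Chechik and Zhang. Kirkpatrick recently obtained the factor $3$ for the related min-diameter. She asked whether it can be obtained for the min-radius, and whether the estimates of all min-eccentricities can be improved.

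We answer both questions by adapting the recursive random labels that Cohen, Fiat, Kaplan and Roditty devised for cycle detection. In near-linear time we approximate the min-radius within a factor of $3$, and all min-eccentricities within $3+\eps$. In unweighted graphs our bound for the min-radius improves to $\max\{(2+\eps)R,\,2R+1\}$, and in weighted acyclic graphs to $2R$. Under the Hitting Set conjecture the constant $2$ cannot be lowered in truly subquadratic time.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a directed graph with $n$ vertices, $m$ arcs and integer arc lengths in $[1,M]$, where $M$ is polynomial in $n$. The \emph{min-distance} of two vertices is $\dmin(u,v)=\min\{d(u,v),d(v,u)\}$. The \emph{min-eccentricity} of $u$ is $\ecc(u)=\max_v \dmin(u,v)$. The smallest min-eccentricity is the \emph{min-radius} $R$, and the largest is the \emph{min-diameter}. Min-distances violate the triangle inequality, so even a constant approximation of these parameters is not immediate.

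Abboud, Vassilevska Williams and Wang~\cite{AVW} introduced the problems. Chechik and Zhang~\cite{CZ} gave the first constant factors in near-linear time for general graphs: $4$ for the min-diameter and the min-radius, and $5+\eps$ for all min-eccentricities. Recently Kirkpatrick~\cite{K} lowered the factor for the min-diameter to $3$. She pointed out that a key step of her algorithm does not appear to carry over to the min-radius. She left as an open problem a near-linear time $3$-approximation of the min-radius and, more generally, better approximations of the min-eccentricities.

We solve this problem with an idea from incremental cycle detection. Cohen, Fiat, Kaplan and Roditty~\cite{CFKR} label each vertex of an acyclic graph by a sequence of random pivots, each drawn from the part of the graph that the earlier pivots confine the vertex to. Their labels are short, the lexicographic order of the labels rules out paths, and few predecessors of a vertex share its label.

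Our graphs have cycles, and the relation that matters to us, ``$d(u,v)\le D$'' for a guess $D$ of the min-radius, is not transitive. However, it relates a vertex of min-eccentricity at most $D$, which we call a \emph{center}, to every other vertex. This turns out to suffice for a version of each of the three properties:
\begin{enumerate}
\item Labels have logarithmic length.
\item No short path leads from a vertex to a vertex with a smaller label.
\item The vertices that share a label can be represented by polylogarithmically many \emph{proxies}. If the label belongs to a center, then one of its proxies is almost as good as that center.
\end{enumerate}

It remains to find a good proxy, which we do by divide and conquer along the order of the labels. Here lies the main difference from the min-diameter. A pivot that is far from even one vertex ends a min-diameter computation, but in our case almost every pivot may have this defect. We therefore ask only that the pivot be close to \emph{most} of the vertices in its subproblem. The exceptions are postponed to a later pass, and polylogarithmically many passes suffice.

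This yields the following algorithms, for any $0<\eps\le 1$. They are randomized and succeed with high probability, and $\tO$ hides factors polylogarithmic in $n$.
\begin{itemize}
\item In $\tO(m/\eps)$ time we find a vertex of min-eccentricity at most $2R+\max\{\eps R,\min\{M,R\}\}$ (Theorem~\ref{thm:radius}). With $\eps=1$ this is a $3$-approximation of the min-radius of any weighted graph in $\tO(m)$ time. For unweighted graphs the bound is $\max\{(2+\eps)R,\,2R+1\}$.
\item In $\tO(m/\eps^2)$ time we approximate all min-eccentricities within $3+\eps$ (Theorem~\ref{thm:ecc}).
\item In a weighted acyclic graph we approximate the min-radius within $2$ in $\tO(m)$ time, and all min-eccentricities within $2+\eps$ in $\tO(m/\eps)$ time (Theorem~\ref{thm:dag}).
\end{itemize}

Under the Hitting Set conjecture, no truly subquadratic algorithm approximates the min-radius within $2-\delta$ for a constant $\delta>0$, even on sparse unweighted acyclic graphs whose min-radius is a large constant~\cite{AVW}. So, under this conjecture, our factor for acyclic graphs is optimal, and so is the leading constant $2$ in the first bound. We do not determine whether a factor below $3$ is possible in near-linear time for the min-radius of general graphs with arcs as long as $R$, or for all min-eccentricities of general graphs.

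\smallskip
\noindent{\bf Related work:}

For acyclic graphs, Abboud et al.~\cite{AVW} approximated the min-radius within $3$ in $\tO(m\sqrt n)$ time. Dalirrooyfard and Kaufmann~\cite{DK} reached the factor $2$ in the same time, and Chechik and Zhang~\cite{CZ} reached the factor $3$ in near-linear time. For general graphs, Dalirrooyfard et al.~\cite{DVVWXY} gave $\tO(m\sqrt n)$-time algorithms with factor $3+\eps$ for the min-radius and $5+\eps$ for all min-eccentricities ($3+\eps$ in unweighted graphs). Further results on the min-diameter appear in~\cite{BKV}.

Besides the labels of~\cite{CFKR}, we use several known ideas. Splitting around a random pivot in min-distance problems is due to Dalirrooyfard et al.~\cite{DVVWXY}, and Lemma~\ref{lem:short} is a variant of their balance lemma. Recursing on subgraphs that retain the short paths between the vertices of interest is due to Chechik and Zhang~\cite{CZ}. Kirkpatrick~\cite{K} observed that a path of length at most $R$ from the out-ball of a center to its in-ball has endpoints of min-eccentricity at most $3R$. Our proxies apply her observation to shorter steps.

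Cutting at a random radius comes from low-diameter decompositions~\cite{LS,BNW}, and directed decompositions with a separation property like Theorem~\ref{thm:nopath} are studied in~\cite{HHWZ}. Repeatedly filtering a set by a random member, as in Lemma~\ref{lem:proxy}, is used for the directed girth in~\cite{CLRS}. Sampling constraints so that every surviving solution violates few of them is familiar from Clarkson's algorithm~\cite{Clarkson}. Our proofs do not rely on results from these papers.

\smallskip
\noindent{\bf Organization of this paper:}

Section~\ref{sec:prelim} defines the labels and proves that their order excludes short paths. Section~\ref{sec:labels} analyzes the random choices and constructs the proxies. Section~\ref{sec:radius} gives the min-radius algorithm. Section~\ref{sec:ecc} gives a variant that handles all min-eccentricities and acyclic graphs.

\section{Preliminaries}\label{sec:prelim}

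We assume that $m\ge n-1$, since otherwise all min-eccentricities are infinite, and that $n$ exceeds a suitable constant. We also assume that $\eps\ge 1/n$, since otherwise our time bounds allow computing all distances. Put $h=\lceil 30\ln n\rceil$ and $g=\lceil\log_2 n\rceil+1$.

Fix a threshold $D\ge1$. We write $u\to v$ if $d(u,v)\le D$; in particular $u\to u$. Two vertices are \emph{linked} if $u\to v$ or $v\to u$. A \emph{center} is a vertex linked to all vertices. We write $u\prec v$ if $u\to v$ holds and $v\to u$ does not. The relation $\prec$ is asymmetric, but need not be transitive.

While $D$ is fixed, we delete all arcs longer than $D$ and keep the name $G$. This does not change the relation $\to$, and any upper bound that we prove on a distance also holds in the original graph. Every remaining arc has length at most
\[
\mu=\max\{\eps D,\min\{M,D\}\}\le D .
\]

For a subgraph $H$, let $d_H$ denote distance in $H$. A distance involving a vertex outside $H$ is infinite, and the distance to or from a set is the minimum over its members. A \emph{search} from a vertex or a set in $H$ is a pair of runs of Dijkstra's algorithm, one in $H$ and one in its reverse. It takes $O(|H|\log n)$ time, where $|H|$ counts the vertices and arcs of $H$.

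The labels are produced by the call Label$(V,V)$, which has depth $0$. In a general call, $U$ is a part of the graph and $W\subseteq U$ holds the vertices still to be labeled. We abbreviate $d_{G[U]}$ to $d_U$.

\medskip
\noindent\emph{Label$(U,W)$:}
\begin{enumerate}
\item If $W$ is empty or the depth is $h$, return.
\item Choose a \emph{pivot} $p\in W$ uniformly at random. Independently choose $j$ uniformly from $\{2,\dots,4h+1\}$, and let $r=5jD$. Search from $p$ in $G[U]$.
\item Define
\begin{align*}
W^0&=\{c\in W : d_U(c,p)\le r,\ d_U(p,c)\le r\},\\
W^-&=\{c\in W : d_U(c,p)\le D,\ d_U(p,c)>r+5D\},\\
W^+&=\{c\in W : d_U(p,c)\le D,\ d_U(c,p)>r+5D\},\\
U^-&=\{x\in U : d_U(p,x)>r\},\qquad U^+=\{x\in U : d_U(p,x)\le r<d_U(x,p)\}.
\end{align*}
\item Call Label$(U^-,W^-)$ and Label$(U^+,W^+)$.
\end{enumerate}

A vertex $c$ is \emph{labeled} if it belongs to $W^0$ in some call. Its \emph{label} $\ell(c)$ lists the pivots of the calls from the root down to that call. Each pivot carries the sign $-$, $0$ or $+$ of the set that received $c$. Thus the last sign, and only the last, is $0$. We order labels lexicographically by their signs, with $-<0<+$. The vertices with a common label form a \emph{class}, which is the set $W^0$ of one call. Let $K_1,\dots,K_k$ be the classes in increasing order of their labels.

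The sets $U$ of the calls at one depth are disjoint, so labeling takes $O(m\log^2 n)$ time. The following property shows that a call sees all the short paths that it needs.

\begin{prop}\label{prop:paths}
In every call Label$(U,W)$, each path of $G$ that has length at most $5D$ and both ends in $W$ lies in $G[U]$.
\end{prop}
\begin{proof}
This is trivial at the root. Suppose that it holds for a call, and let $x$ be a vertex on a path of length at most $5D$ from $c\in W$ to $c'\in W$. The path lies in $G[U]$. If $c,c'\in W^-$, then $d_U(p,x)\ge d_U(p,c')-5D>r$, so $x\in U^-$. If $c,c'\in W^+$, then $d_U(p,x)\le 6D\le r$ and $d_U(x,p)\ge d_U(c,p)-5D>r$, so $x\in U^+$.
\end{proof}

In particular, a search in $G[U]$ from a vertex of $W$ determines its relations $\to$ and $\prec$ with all of $W$. Every $c\in W^-$ satisfies $c\prec p$, and every $c\in W^+$ satisfies $p\prec c$.

\begin{thm}\label{thm:nopath}
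If $\ell(u)<\ell(v)$, then $d(v,u)>5D$.
\end{thm}
\begin{proof}
Consider the call in which $u$ and $v$ receive different signs. If $u\in W^-$, then $v\in W^0\cup W^+$, so $d_U(p,v)\le r$ while $d_U(p,u)>r+5D$. Otherwise $u\in W^0$ and $v\in W^+$, so $d_U(u,p)\le r$ while $d_U(v,p)>r+5D$. In both cases the triangle inequality gives $d_U(v,u)>5D$. The claim follows from Property~\ref{prop:paths}.
\end{proof}

\section{Properties of the random labels}\label{sec:labels}

We prove two facts about the labeling:
\begin{itemize}
\item A given center is likely to be labeled (Lemma~\ref{lem:center}).
\item Every class has a small set of proxies (Lemma~\ref{lem:proxy}).
\end{itemize}
Both rest on a depth bound that we also need later, so we state it in general form.

A \emph{pivot tree} is a random recursion in which each call holds a set $W\subseteq V$. The call may first shrink its set in any way to a subset $W'$. It then either stops or chooses $p$ uniformly from $W'$, using fresh randomness. It has at most two children. One receives a subset of $\{c\in W':c\prec p\}$, and the other a subset of $\{c\in W':p\prec c\}$.

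\begin{lem}\label{lem:short}
In a pivot tree, the probability that some call of depth $h$ has a nonempty set is at most $n^{-10}$.
\end{lem}
\begin{proof}
Consider a call with $|W'|=N\ge1$. Let $a(p)$ and $b(p)$ count the vertices $c\in W'$ with $c\prec p$ and with $p\prec c$, respectively. The sum $\sum_{p\in W'} (a(p)^2+b(p)^2)$ counts the triples $(p,c,c')$ in which $c$ and $c'$ are both below $p$ or both above $p$. Triples with $c=c'$ contribute at most $N(N-1)$.

Among three distinct vertices, at most one is above the other two and at most one is below the other two, because $\prec$ is asymmetric. Hence triples with $c\ne c'$ contribute at most $4\binom N3$. The total is at most $N(N-1)(2N-1)/3\le\frac23N^3$.

So the expected sum of the squared sizes of the children's sets is at most $\frac23|W|^2$. By induction, the expected sum of $|W|^2$ over depth $h$ is at most $n^2(2/3)^h\le n^{-10}$. Now apply Markov's inequality.
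\end{proof}

\begin{lem}\label{lem:center}
A fixed center is labeled with probability at least $3/4-n^{-10}$.
\end{lem}
\begin{proof}
Suppose that the center $c$ belongs to $W$ in a call of depth less than $h$. By Property~\ref{prop:paths}, one of $d_U(c,p)$ and $d_U(p,c)$ is at most $D$. Therefore $c\in W^-\cup W^0\cup W^+$ unless the larger of the two distances lies in $(r,r+5D]$. These intervals are disjoint for the $4h$ values of $r$. So $c$ is lost with probability at most $1/(4h)$ at each depth, and at most $1/4$ in total. The calls of Label form a pivot tree, so $c$ reaches depth $h$ with probability at most $n^{-10}$.
\end{proof}

Call a vertex $y$ a \emph{stand-in} for a center $c$ if
\[
d(y,c)\le D\quad\text{and}\quad d(c,y)\le D+\mu .
\]
Every vertex $v$ satisfies $c\to v$ or $v\to c$, so a stand-in has $\ecc(y)\le 2D+\mu$. We cannot tell which members of a class are centers. Nevertheless, we can find a few vertices that include a stand-in for each of them.

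\begin{lem}\label{lem:proxy}
Let $K$ be the class created by a call Label$(U,W)$. In $O(|G[U]|\log^2 n)$ time we can compute a set $Q$ of $O(\log^2 n/\eps)$ vertices such that, with probability at least $1-2n^{-10}$, every center in $K$ has a stand-in in $Q$.
\end{lem}
\begin{proof}
Let $p$ and $r$ be the pivot and the radius of the call. We first build a set $P\subseteq K$. Start with $A=K$ and repeat the following step until $A$ is empty, but at most $h$ times: choose $a\in A$ uniformly, add it to $P$, and replace $A$ by $\{c\in A:c\prec a\}$. Then run the same process again from $A=K$, using $\{c\in A:a\prec c\}$ instead. Each step needs one search in $G[U]$, by Property~\ref{prop:paths}. Each run is a pivot tree with a single branch. By Lemma~\ref{lem:short}, both runs end with $A=\emptyset$ with probability at least $1-2n^{-10}$. Assume that they do.

For each $a\in P$, take shortest paths in $G[U]$ from $a$ to $p$ and from $p$ to $a$. Each has length at most $r=O(D\log n)$. On each path mark the first vertex. Then repeatedly mark the furthest vertex that is within length $\mu$ of the previous mark along the path, until the last vertex is marked. This always makes progress, since no arc is longer than $\mu$. Two consecutive steps together cover length more than $\mu\ge\eps D$, so a path gets $O(\log n/\eps)$ marks. Let $Q$ be the set of marked vertices. As $|P|\le 2h$, the size and time bounds follow.

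Let $c\in K$ be a center. It leaves $A$ in the first run at some pivot $a$ for which $c\prec a$ fails. Since $c$ is linked to $a$, we have $a\to c$. In the same way, the second run gives $b\in P$ with $c\to b$. The marks on the paths from $b$ to $p$ and from $p$ to $a$ form a sequence $b=x_0,x_1,\dots,x_t=a$ with $d(x_{i-1},x_i)\le\mu$ for all $i\ge1$.

Let $i$ be the least index with $x_i\to c$. It exists because $a\to c$. If $i=0$, then $c\to x_0$ as well, and $x_0$ is a stand-in. Otherwise $x_{i-1}\to c$ fails. Since $c$ is a center, $c\to x_{i-1}$, and hence $d(c,x_i)\le D+\mu$. So $x_i$ is a stand-in.
\end{proof}

Let $Q_i$ be the set computed for $K_i$. A \emph{proxy} is a pair $(y,i)$ with $y\in Q_i$. It is \emph{sound} if $y$ is a stand-in for a center in $K_i$. Summing the running time over the $h$ depths gives the following.

\begin{cor}\label{cor:labels}
The classes and their proxies can be computed in $O(m\log^3 n)$ time. If $G$ has a center, then with probability at least $1/2$ some proxy is sound.
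\end{cor}

\section{Finding a central vertex}\label{sec:radius}

We now fix the classes and the proxies. There may be $\Omega(n)$ proxies, so we cannot search the whole graph from each of them. Instead we test them together in \emph{sweeps}.

A sweep receives a set $Y$ of vertices, called \emph{targets}, and a set $Q$ of proxies. It \emph{eliminates} some proxies and \emph{postpones} some proxies and some targets. It certifies that every other proxy is close to every other target. A sweep is the call Visit$(G,K_1\cup\dots\cup K_k,Y,Q)$, at depth $0$.

In a call Visit$(H,W,Y,Q)$, the members of $W$ are the \emph{candidates}. The set $T$ of \emph{terminals} consists of the candidates, the targets, and the vertices $y$ of the proxies in $Q$. The procedure evaluates $\to$ by searches in $H$, and we show below that this gives the right answers. Let $\eta=1/(2gh)$ and $s=\lceil 12\ln n/\eta\rceil$.

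\medskip
\noindent\emph{Visit$(H,W,Y,Q)$:}
\begin{enumerate}
\item If $Y$ or $Q$ is empty, return. If $W$ is empty, eliminate all of $Q$ and return. If the depth is $h$, postpone all of $Y$ and $Q$ and return.
\item {\bf Trim.} Call a vertex $x$ \emph{forward} if $d_H(W,x)\le 2D$ and $d_H(x,T)\le 2D$. Call it \emph{backward} if $d_H(T,x)\le 2D$ and $d_H(x,W)\le 2D$. Replace $H$ by its subgraph induced by the forward and backward vertices.
\item {\bf Filter.} Draw $s$ targets from $Y$ and $s$ proxies from $Q$, uniformly and independently, and search from each drawn vertex. Keep in $W$ only the candidates that are linked to all the drawn vertices. If none remains, eliminate all of $Q$ and return.
\item {\bf Test.} Choose a pivot $p\in W$ uniformly, and let $K_j$ be its class. For each proxy $(y,j)\in Q$, search from $y$. Eliminate the proxy unless $\min\{d_H(y,v),d_H(v,y)\}\le 2D+\mu$ for all $v\in Y$.
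\item {\bf Split.} Search from $p$ and define
\begin{align*}
W^-&=\{c\in W\cap K_i: i<j,\ c\to p\}, & W^+&=\{c\in W\cap K_i: i>j,\ p\to c\},\\
Y^-&=\{v\in Y: v\prec p\}, & Y^+&=\{v\in Y: p\prec v\},\\
Q^-&=\{(y,i)\in Q: i<j,\ y\to p\}, & Q^+&=\{(y,i)\in Q: i>j,\ p\to y\}.
\end{align*}
Postpone each target that is not linked to $p$. For each proxy $(y,i)\in Q\setminus(Q^-\cup Q^+)$ with $i\ne j$, postpone it if $y$ is not linked to $p$, and eliminate it otherwise.
\item Call Visit$(H,W^-,Y^-,Q^-)$ as the left child and Visit$(H,W^+,Y^+,Q^+)$ as the right child.
\end{enumerate}

We first show that a sweep is correct for every outcome of its random choices. Its cost and the number of postponed items are bounded in Section~\ref{sec:analysis}.

\begin{lem}\label{lem:correct}
A sweep has the following properties.
\begin{itemize}
\item No sound proxy is eliminated.
\item If a proxy $(y,i)$ of the sweep is neither eliminated nor postponed, and a target $v$ of the sweep is not postponed, then $\dmin(y,v)\le 2D+\mu$.
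\end{itemize}
\end{lem}
\begin{proof}
Every call satisfies two invariants:
\begin{itemize}
\item[(a)] $H$ contains each path of $G$ of length at most $2D$ that has one end in $W$ and the other in $T$.
\item[(b)] If $(y,i)\in Q$ is sound, then all centers of $K_i$ belong to $W$.
\end{itemize}
Both hold at the root. The vertices of a path as in (a) are all forward or all backward, so trimming preserves (a). Shrinking $W$ and $T$ preserves it too. Each relation that the procedure evaluates is between a candidate and a terminal, so by (a) it is evaluated correctly.

It follows that the filter never removes a center. If $i<j$ and $c\in K_i\cap W$ is a center, then $c$ is linked to $p$, and Theorem~\ref{thm:nopath} excludes $p\to c$. So $c\in W^-$. The case $i>j$ is symmetric. Hence the children satisfy (b).

Let $(y,i)\in Q$ be sound, with $y$ a stand-in for the center $c\in K_i$. By (b) we have $c\in W$, so the proxy is not eliminated in step 1 or step 3. Suppose that $i=j$. By (a), we have $d_H(y,c)\le D$ and $d_H(c,y)\le D+\mu$, and every $v\in Y$ has $d_H(c,v)\le D$ or $d_H(v,c)\le D$. So the proxy passes the test in step 4.

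Suppose that step 5 eliminates the proxy. If $i<j$, then $p\to y$, and so $d(p,c)\le 2D$. If $i>j$, then $y\to p$, and so $d(c,p)\le 3D$. Both contradict Theorem~\ref{thm:nopath}. This proves the first claim.

For the second claim, consider the deepest call whose sets contain both $(y,i)$ and $v$. As neither is postponed or eliminated, this call reaches step 5, and $v$ is linked to $p$. If $i=j$, the proxy passed the test against $v$. If $i<j$, then $(y,i)\in Q^-$, and $v\notin Y^-$ by the choice of the call. Hence $y\to p\to v$ and $d(y,v)\le 2D$. If $i>j$, then in the same way $v\to p\to y$.
\end{proof}

\subsection{Analysis of the running time}\label{sec:analysis}

The calls at one depth have disjoint sets of candidates, of targets and of proxies. Their graphs may overlap, but the order of the labels limits the overlap.

\begin{lem}\label{lem:overlap}
At each depth of a sweep, a vertex belongs to at most two trimmed graphs. A sweep takes $O(m\log^5 n/\eps)$ time.
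\end{lem}
\begin{proof}
Suppose that $x$ survives trimming in two calls of the same depth. Let $p\in K_j$ be the pivot of their lowest common ancestor. Write $W_1,T_1$ for the candidates and terminals of the call on its left, and $W_2,T_2$ for those of the call on its right. By step 5, every $u\in T_1$ has $u\to p$, and every $u\in T_2$ has $p\to u$. Also, $W_1$ lies in classes before $K_j$, and $W_2$ in classes after $K_j$.

Since $x$ survives in both calls, $d(x,T_1)\le 2D$ and $d(T_2,x)\le 2D$. Therefore $d(x,p)\le 3D$ and $d(p,x)\le 3D$. If $x$ were forward in the right call, some $c\in W_2$ would have $d(c,p)\le 5D$. If $x$ were backward in the left call, some $c\in W_1$ would have $d(p,c)\le 5D$. Both contradict Theorem~\ref{thm:nopath}. So among the calls of this depth that keep $x$, it can be forward only in the leftmost and backward only in the rightmost. There are thus at most two such calls.

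Charging each arc to its tail, the trimmed graphs at one depth have total size $O(m)$. Each is passed to at most two children, so the same holds before trimming. A call performs $O(s+|Q_j|)=O(\log^3 n/\eps)$ searches, each followed by a scan of $W$ or $Y$. It scans $Q$ a constant number of times, and there are $O(n\log^2n/\eps)$ proxies in all. One depth therefore costs $O(m\log^4 n/\eps)$, and there are $O(\log n)$ depths.
\end{proof}

\begin{lem}\label{lem:postpone}
With probability at least $1-3n^{-10}$, a sweep postpones at most an $h\eta$ fraction of its targets and at most an $h\eta$ fraction of its proxies.
\end{lem}
\begin{proof}
By Theorem~\ref{thm:nopath}, we have $c\prec p$ for $c\in W^-$ and $p\prec c$ for $c\in W^+$. So the calls form a pivot tree. By Lemma~\ref{lem:short}, nothing is postponed in step 1, except with probability $n^{-10}$.

Consider a call that reaches the filter. A candidate that is not linked to more than $\eta|Y|$ of the targets survives with probability at most $(1-\eta)^s\le n^{-12}$. The same holds for proxies. At most $n$ calls reach the filter, because each of them has a candidate that it passes to neither child. Hence, except with probability $2n^{-10}$, every pivot is linked to all but an $\eta$ fraction of the targets, and of the proxies, of its call. In that case each of the depths $0,\dots,h-1$ postpones at most an $\eta$ fraction of the sweep's targets and of its proxies.
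\end{proof}

\begin{thm}\label{thm:radius}
For $0<\eps\le1$ there is an algorithm that runs in $O(m\log^9 n/\eps)$ time and, with high probability, finds a vertex $y$ with
\[
\ecc(y)\le 2R+\max\{\eps R,\min\{M,R\}\},
\]
or reports correctly that $R=\infty$. In particular, the min-radius can be approximated within a factor of $3$ in $\tO(m)$ time.
\end{thm}
\begin{proof}
Fix $D$. A \emph{trial} computes the classes and proxies of Corollary~\ref{cor:labels} and then runs $2g$ \emph{phases}. The first phase receives all the proxies. Each later phase receives the proxies postponed during the preceding one.

A phase sets $Y=V$ and runs $g$ sweeps. After each sweep, it replaces $Y$ by the postponed targets, and it removes from $Q$ the proxies that were eliminated or postponed. If at the end of the phase $Y$ is empty and $Q$ is not, the trial outputs the vertex $y$ of any remaining proxy.

Such a proxy was neither eliminated nor postponed in any sweep of the phase. Every vertex was a target that was not postponed in one of these sweeps. By Lemma~\ref{lem:correct}, every output therefore satisfies $\ecc(y)\le 2D+\mu$.

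Suppose that $R\le D$, so that a center exists. With probability at least $1/3$, some proxy is sound and all $2g^2$ sweeps satisfy Lemma~\ref{lem:postpone}. Assume this, and recall that $h\eta=1/(2g)$. Each sweep at least halves $Y$, so every phase ends with $Y=\emptyset$. Each phase postpones at most half of the proxies that it receives. There are at most $n^2<2^{2g}$ proxies, so none is postponed in all the phases. A sound proxy is never eliminated. It therefore remains in $Q$ at the end of some phase, and the trial produces an output.

By Lemma~\ref{lem:overlap}, a trial takes $O(m\log^7 n/\eps)$ time. We run $O(\log n)$ independent trials and say that $D$ \emph{succeeds} if one of them produces an output. Any given $D\ge R$ succeeds with high probability.

If $D=nM$ fails, we report $R=\infty$. Otherwise a binary search over the integers finds a value $D$ that succeeds, such that $D=1$ or $D-1$ fails. With high probability all the failed values are less than $R$, and then $D\le R$ because $R$ is a positive integer. The vertex found for $D$ satisfies the stated bound, since $2D+\mu$ increases with $D$. One more search computes $\ecc(y)$, which for $\eps=1$ lies between $R$ and $3R$.
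\end{proof}

\section{Using distance offsets to estimate all min-eccentricities}\label{sec:ecc}

A proxy gives no estimate for the individual members of its class. To estimate every min-eccentricity we let the candidates stand for themselves, and we do without the classes. The overlap between subproblems is now bounded in another way. A vertex that two subproblems share must lie at noticeably different distances from their terminals.

Fix a real threshold $D\ge 1$. A sweep is now the call Estimate$(G,V,Y)$. It \emph{rejects} some candidates and postpones some targets. The terminals of a call are $T=W\cup Y$, and a vertex may be both a candidate and a target. In this section $\eta=1/(2h)$ and $s=\lceil12\ln n/\eta\rceil$.

\medskip
\noindent\emph{Estimate$(H,W,Y)$:}
\begin{enumerate}
\item If $W$ or $Y$ is empty, return. If the depth is $h$, postpone all of $Y$ and return.
\item {\bf Trim.} Replace $H$ by its subgraph induced by $\{x: d_H(T,x)+d_H(x,T)\le D\}$.
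\item {\bf Filter.} Draw $s$ targets from $Y$ uniformly and independently, and search from each. Reject, and remove from $W$, every candidate that is not linked to all of them. If $W$ becomes empty, return.
\item {\bf Split.} Choose $p\in W$ uniformly and search from it. Reject the candidates and postpone the targets that are not linked to $p$. Let
\[
T^-=\{u\in T: u\to p,\ d_H(p,u)>(2+\eps)D\},\qquad T^+=\{u\in T: p\prec u\}.
\]
\item Call Estimate$(H,W\cap T^-,Y\cap T^-)$ as the left child and Estimate$(H,W\cap T^+,Y\cap T^+)$ as the right child.
\end{enumerate}

By induction, $H$ contains every path of length at most $D$ between two terminals, since trimming keeps all vertices of such a path. So searches in $H$ evaluate $\to$ correctly on terminals.

\begin{lem}\label{lem:ecccorrect}
A rejected candidate is not a center. If a candidate $c$ is not rejected and a target $v$ of the sweep is not postponed, then $\dmin(c,v)\le(3+\eps)D$. If $G$ is acyclic, then $\dmin(c,v)\le 2D$.
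\end{lem}
\begin{proof}
A candidate is rejected only when we find a vertex that is not linked to it. For the other claims, consider the deepest call with $c\in W$ and $v\in Y$. It reaches step 4, both $c$ and $v$ are linked to $p$, and they are neither both in $T^-$ nor both in $T^+$. Note that a terminal $u\notin T^+$ that is linked to $p$ satisfies $u\to p$.

If one of the two vertices is in $T^+$, the other reaches it through $p$ within distance $2D$. Otherwise $c\to p$ and $v\to p$, and one of the two, call it $u$, is not in $T^-$. Then $d(p,u)\le(2+\eps)D$, so the other vertex reaches $u$ within distance $(3+\eps)D$. In an acyclic graph this last case forces $u=p$, and the distance is at most $D$.
\end{proof}

\begin{lem}\label{lem:eccoverlap}
At each depth, a vertex belongs to at most $1+1/\eps$ trimmed graphs. If $G$ is acyclic, it belongs to at most one.
\end{lem}
\begin{proof}
Suppose that $x$ survives trimming in two calls of the same depth. Let $H_1,T_1$ be the graph and terminals received by the left one, and $H_2,T_2$ those received by the right one. The \emph{offset} of $x$ in call $i$ is $\alpha_i=d_{H_i}(T_i,x)\in[0,D]$.

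Let $p$ and $H_0$ be the pivot and the trimmed graph of the lowest common ancestor of the two calls. Then $H_1,H_2\subseteq H_0$, and $T_1$ and $T_2$ are contained in that ancestor's sets $T^-$ and $T^+$, respectively. There is $u_1\in T_1$ with $d_{H_0}(x,u_1)\le D-\alpha_1$, and there is $u_2\in T_2$ with $d_{H_0}(u_2,x)\le\alpha_2$. Following the walk from $p$ through $u_2$ and $x$ to $u_1$ gives
\[
(2+\eps)D<d_{H_0}(p,u_1)\le D+\alpha_2+(D-\alpha_1).
\]
So $\alpha_2>\alpha_1+\eps D$. From left to right, the offsets of $x$ increase by more than $\eps D$ at each step, which proves the first claim. Moreover, $u_1\ne p$ and $u_1\to p$, so the walk closes a cycle. This proves the second claim.
\end{proof}

\begin{thm}\label{thm:ecc}
For $0<\eps\le 1$ there is an algorithm that runs in $O(m\log^6 n/\eps^2)$ time and, with high probability, computes for all $c\in V$ a value $e(c)$ with $\ecc(c)\le e(c)\le(3+\eps)\,\ecc(c)$.
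\end{thm}
\begin{proof}
Fix $D$. Run $g$ sweeps, the first with $Y=V$ and each later one with the targets postponed by its predecessor. \emph{Accept} the vertices that no sweep rejects.

Every $u\in T^-$ satisfies $u\prec p$, so the calls of a sweep form a pivot tree. The proof of Lemma~\ref{lem:postpone} shows that a sweep postpones at most an $h\eta=1/2$ fraction of its targets, except with probability $3n^{-10}$. So no target is left after $g$ sweeps, except with probability $3gn^{-10}$. When none is left, Lemma~\ref{lem:ecccorrect} shows that every vertex with $\ecc(c)\le D$ is accepted, and that every accepted vertex has $\ecc(c)\le(3+\eps)D$.

By Lemma~\ref{lem:eccoverlap}, the graphs at one depth have total size $O(m/\eps)$. A call performs $O(s)=O(\log^2n)$ searches. The $g$ sweeps therefore take $O(m\log^5 n/\eps)$ time.

Do this for $D=(1+\eps)^i$, $i=0,1,\dots$, up to the first value that is at least $nM$. There are $O(\log n/\eps)=O(n\log n)$ thresholds, so with high probability the guarantee holds for all of them. Let $D_c$ be the least threshold that accepts $c$, and put $e(c)=(3+\eps)D_c\ge\ecc(c)$. If no threshold accepts $c$, then $\ecc(c)=\infty$, and we put $e(c)=\infty$.

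Either $D_c=1\le\ecc(c)$, or $c$ was rejected at the threshold $D_c/(1+\eps)$. In both cases $D_c\le(1+\eps)\,\ecc(c)$, so $e(c)\le(3+5\eps)\,\ecc(c)$. Finally, replace $\eps$ by $\eps/5$.
\end{proof}

\begin{thm}\label{thm:dag}
In a weighted acyclic graph, with high probability, a vertex of min-eccentricity at most $2R$ can be found in $O(m\log^6 n)$ time, and all min-eccentricities can be approximated within a factor of $2+\eps$ in $O(m\log^6 n/\eps)$ time.
\end{thm}
\begin{proof}
By the acyclic cases of Lemmas~\ref{lem:ecccorrect} and~\ref{lem:eccoverlap}, the $g$ sweeps for one threshold $D$ take $O(m\log^5 n)$ time. With high probability they accept every vertex with $\ecc(c)\le D$, and accept only vertices with $\ecc(c)\le 2D$.

For the min-radius, say that $D$ succeeds if some vertex is accepted, and use the binary search from the proof of Theorem~\ref{thm:radius}. For all min-eccentricities, use the thresholds $(1+\eps/2)^i$ and put $e(c)=2D_c$, as in the proof of Theorem~\ref{thm:ecc}.
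\end{proof}

\end{document}
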